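\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}
\usepackage[a4paper,centering]{geometry}

\newtheorem{theorem}{Theorem}

\def\T{\tau}
\def\Tm{\tau_{\rm mix}}
\def\R{\mathbb{R}}

\begin{document}

\title[Local maximality of regular polygons for torsion]{A short proof of the local P\'olya--Szeg\H{o} inequality for the torsional rigidity of polygons}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short, self-contained proof of a theorem of Bogosel, Bucur and Fragal\`a: at fixed area, torsional rigidity has a strict local maximum among convex $n$-gons at the regular one, for all $n\geq5$. As in earlier proofs, the polygon is covered by triangles. Their overlaps are handled by the sign of an energy density near the centre. The triangles are then estimated by transplanting the gradient of the torsion function of the regular polygon, with the help of two explicit divergence-free fields. No shape derivative, rearrangement or boundary regularity theory is needed.
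\end{abstract}

\maketitle

\section{Introduction and statement of the result}

By the Saint-Venant inequality, the disc has the largest torsional rigidity among planar domains of given area. P\'olya and Szeg\H{o} \cite{PS} conjectured that the regular polygon plays the same role among $n$-gons, and proved this for $n=3,4$ by Steiner symmetrization. Here the torsional rigidity of a polygon $D$ is
$$
\T(D):=\max_{u\in H^1_0(D)}\int_D\bigl(2u-|\nabla u|^2\bigr)=\int_D|\nabla u_D|^2 ,
$$
where the maximizer $u_D$, called the torsion function, solves $-\Delta u_D=1$ in $D$.

The corresponding conjecture for logarithmic capacity was settled by Solynin and Zalgaller \cite{SZ}. For torsion, Gui, Hu and Li \cite{GHL} treated tangential polygons, and Bogosel \cite{B} obtained local maximality for $5\le n\le25$ with computer assistance. Bogosel, Bucur and Fragal\`a \cite{BBF} then proved the following result, which is the subject of this paper.

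\begin{theorem}\label{t:main}
Let $D^*$ be a regular $n$-gon, $n\geq5$, and let $D$ be a convex $n$-gon of the same area. If the vertices of $D$ are close enough to those of $D^*$, then
$$
\T(D)\leq\T(D^*),
$$
and equality holds only if $D$ is congruent to $D^*$.
\end{theorem}

The proof in \cite{BBF} covers $D$ by triangles built on its sides, and has three substantial analytic steps. The first estimates the loss caused by cutting the triangles down to the cells of a partition. The second shows, by shape derivatives and reflection, that isosceles triangles are optimal for a mixed boundary value problem. The third is a concavity theorem with respect to the apex angle. The first two rest on recent monotonicity theorems for mixed torsion functions.

The full conjecture has since been proved by Wang \cite{W} and, independently, by Bogosel, Bucur and Fragal\`a \cite{BBF2}. Both proofs require a sharp comparison between a general convex cell and an isosceles triangle, followed by an angular concavity or convexity theorem. For convex polygons, Gui, Hu, Huang, Li and Yang \cite{GHHLY} give another proof, through the classification of stationary polygons and two area-preserving flows. Extensions to Robin conditions appear in \cite{Robin,Gen}.

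Our aim is to show that Theorem~\ref{t:main} needs much less. The argument is local, and does not recover these global results. We keep the triangular covering, and replace the three analytic steps as follows.

\begin{itemize}
\item We do not cut the triangles. They overlap only near the centre, where $2u_D-|\nabla u_D|^2$ exceeds the Lagrange multiplier of the area constraint. Counting this region several times therefore preserves an upper bound (Section~\ref{s:overlap}).
\item We do not optimize over triangles. One test field in the dual variational principle bounds all the relevant triangles in terms of an elementary function $g$ of the apex angle (Section~\ref{s:triangle}).
\item We do not differentiate any solution with respect to the angle. The areas of the triangles are chosen proportional to $g$, rather than to the angle. It then suffices to check that $g''>0$ at one point (Section~\ref{s:convex}).
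\end{itemize}

Several ingredients come from earlier work, although everything we use is proved here. Proportional coverings are due to \cite{SZ}, and their local construction by the implicit function theorem to \cite{BBF}. We parametrize them by weighted distances as in \cite{BBF2}. Upper bounds from test fields are classical \cite{PS}, and linear transplantation of such fields is used for the present problem in \cite{BBF2}. The function $g$ is an explicit minorant of the triangle profile whose convexity is proved and exploited in \cite{W}, where the torsion case is also treated by duality. Finally, the splitting \eqref{f:split} is a dual form of a decomposition used in \cite{GHL,BBF}, and inequality \eqref{f:upper} is equivalent to an estimate in \cite[Section~6, Step~3]{BBF}.

Section~\ref{s:summary} states four intermediate results and deduces Theorem~\ref{t:main} from them. The remaining sections contain their proofs.

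\section{Summary of the proof of Theorem \ref{t:main}}\label{s:summary}

Polygons are open sets, and indices are taken modulo $n$. We denote the consecutive vertices of $D$ by $A_1,\dots,A_n$. Closeness and convergence of polygons always refer to their vertices. Set
$$
s_*:=\frac{\pi}{n},\qquad t_*:=\tan s_*<1 .
$$
We may assume that $D^*$ has centre $0$ and inradius $1$, and that
$$
T^*:=\{(x,y):\ |y|<t_*x,\ x<1\}
$$
is one of the $n$ \emph{fundamental triangles} joining its centre to its sides. Thus $|T^*|=t_*$ and $|D^*|=nt_*$. Writing $u^*:=u_{D^*}$, we define
\begin{equation}\label{f:g}
a:=\frac4{t_*}\int_{T^*}(\partial_xu^*)^2,\qquad
b:=\frac4{t_*^3}\int_{T^*}(\partial_yu^*)^2,\qquad
g(s):=\frac{4\tan s}{a+b\tan^2s}
\end{equation}
for $0<s<\pi/2$. The constants $a>0$ and $b\geq0$ depend only on $n$. By symmetry,
\begin{equation}\label{f:regular}
\T(D^*)=\frac{nt_*}{4}\,(a+bt_*^2)=\frac{|D^*|^2}{n\,g(s_*)} .
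\end{equation}

\subsection{The triangular covering}\label{s:cover}

The following result is proved in Section~\ref{s:proof-cover}.

\begin{theorem}\label{t:cover}
For $D$ close to $D^*$, there are a number $\mu>0$ and triangles $T_1,\dots,T_n\subset D$, where $T_i$ has base $[A_i,A_{i+1}]$ and apex angle $2s_i$, such that:
\begin{itemize}
\item[(i)] the triangles cover $D$ up to a null set;
\item[(ii)] $T_{i-1}$ and $T_i$ are disjoint, and their angles at $A_i$ add up to the angle of $D$; in particular, $\sum_i s_i=\pi$;
\item[(iii)] $|T_i|=\mu\,g(s_i)$ for every $i$;
\item[(iv)] as $D\to D^*$, all the apices tend to $0$, so that $s_i\to s_*$ and
$$\mu\to\mu_*:=\frac{t_*}{g(s_*)}=\frac{\T(D^*)}{|D^*|}.$$
\end{itemize}
\end{theorem}

\subsection{The effect of the overlaps}\label{s:overlap}

For a triangle $T$ with base $\Gamma$, let $H^1_\Gamma(T)$ consist of the functions in $H^1(T)$ that vanish on $\Gamma$. The \emph{mixed torsional rigidity} of $T$ is
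$$
\Tm(T):=\max_{w\in H^1_\Gamma(T)}\int_T\bigl(2w-|\nabla w|^2\bigr).
$$
In Section~\ref{s:proof-overlap} we show that, once $2\mu$ times the area is subtracted, the covering can be used as if it were a partition.

\begin{theorem}\label{t:overlap}
For $D$ close to $D^*$, the covering of Theorem~\ref{t:cover} satisfies
$$
\T(D)-2\mu|D|\leq\sum_{i=1}^n\bigl(\Tm(T_i)-2\mu|T_i|\bigr).
$$
\end{theorem}

\subsection{An upper bound for nearly isosceles triangles}\label{s:triangle}

The next estimate, proved in Section~\ref{s:proof-triangle}, explains the choice of $g$.

\begin{theorem}\label{t:triangle}
Let $T$ be a triangle with apex angle $2s$, and let $e^{2\gamma}$ be the ratio of the lengths of the two sides meeting at the apex. If $\sinh^2\gamma<2\cos^2s$, then
$$
\Tm(T)\leq\frac{|T|^2}{g(s)},
$$
and the inequality is strict when $\gamma\neq0$.
\end{theorem}

\subsection{A convexity property of the function $g$}\label{s:convex}

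The last ingredient is also proved in Section~\ref{s:proof-triangle}.

\begin{theorem}\label{t:convex}
We have $g''(s_*)>0$. Hence $g$ is strictly convex on an open interval containing $s_*$.
\end{theorem}

\subsection{Conclusion}

Let $D$ be close to $D^*$, with $|D|=|D^*|$, and take the covering of Theorem~\ref{t:cover}. By (iv), Theorem~\ref{t:triangle} applies to every $T_i$, and all the $s_i$ lie in the interval given by Theorem~\ref{t:convex}. Theorems~\ref{t:overlap} and \ref{t:triangle}, together with (iii), give
\begin{equation}\label{f:chain1}
\T(D)\leq2\mu|D|+\sum_{i=1}^n\Bigl(\frac{|T_i|^2}{g(s_i)}-2\mu|T_i|\Bigr)
=2\mu|D|-\mu^2\sum_{i=1}^n g(s_i).
\end{equation}
By (ii), the mean of the $s_i$ is $s_*$. Applying Jensen's inequality, maximizing in $\mu$, and using \eqref{f:regular}, we get
\begin{equation}\label{f:chain2}
2\mu|D|-\mu^2\sum_{i=1}^n g(s_i)\leq2\mu|D|-\mu^2n\,g(s_*)\leq\frac{|D|^2}{n\,g(s_*)}=\T(D^*).
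\end{equation}
Thus $\T(D)\leq\T(D^*)$.

Suppose that equality holds. Then every $T_i$ is isosceles by equality in \eqref{f:chain1}, and every $s_i$ equals $s_*$ by equality in \eqref{f:chain2}. By (iii) the triangles have the same area, so they are congruent. Hence $D$ has equal sides and, by (ii), equal angles. Since $|D|=|D^*|$, it is congruent to $D^*$. \qed

\section{Proof of Theorem \ref{t:cover}}\label{s:proof-cover}

\underline{Step 1} (A family of coverings).
Let $d_i$ be the signed distance from the line through $A_i$ and $A_{i+1}$, positive in $D$. For $\omega$ in the hyperplane $E:=\{\omega\in\R^n:\sum_i\omega_i=0\}$, set
$$
\varphi_i:=e^{\omega_i}d_i,\qquad
T_i:=\bigl\{z\in\R^2:\ 0<\varphi_i(z)<\min\{\varphi_{i-1}(z),\varphi_{i+1}(z)\}\bigr\}.
$$
The functions $\varphi_i$ are affine, and $\ell_i:=\{\varphi_{i-1}=\varphi_i\}$ is a line through $A_i$. When $(D,\omega)=(D^*,0)$, these lines bisect the angles of $D^*$, and the $T_i$ are the fundamental triangles. Therefore, for $(D,\omega)$ near $(D^*,0)$, the set $T_i$ is a triangle with base $[A_i,A_{i+1}]$. Its apex $\ell_i\cap\ell_{i+1}$ is close to $0$ and depends smoothly on $(D,\omega)$. In particular, $T_i\subset D$ by convexity.

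A point $z\in D\setminus\bigcup_j\ell_j$ belongs to $T_i$ whenever $\varphi_i(z)=\min_j\varphi_j(z)$, which proves (i). The triangles $T_{i-1}$ and $T_i$ lie on opposite sides of $\ell_i$, and each has a side on $\ell_i$ issuing from $A_i$. So they are disjoint and split the angle of $D$ at $A_i$. Adding all the angles gives $\sum_i2s_i=n\pi-(n-2)\pi=2\pi$, which proves (ii).

\medskip
\underline{Step 2} (Choice of the weights).
We look for $\omega$ such that the $n$ numbers $m_i(D,\omega):=|T_i|/g(s_i)$ coincide, as they do at $(D^*,0)$. By the symmetries of $D^*$,
$$
m_i(D^*,\omega)=m(\omega_i-\omega_{i-1},\,\omega_i-\omega_{i+1}),
$$
where $m$ is smooth, symmetric in its two arguments, and independent of $i$.

When both arguments equal $\delta$, the triangle $T_i$ is isosceles with a base of length $2t_*$. If $h$ is its height, then $|T_i|=t_*h$ and $\tan s_i=t_*/h$. At the apex we have $d_i=h$ and $e^\delta h=d_{i\pm1}=1-(1-h)\cos2s_*$. Hence
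$$
m(\delta,\delta)=\frac{ah^2+bt_*^2}{4},\qquad h=\frac{1-\cos2s_*}{e^\delta-\cos2s_*}.
$$
It follows that $\kappa:=\partial_1m(0,0)=\partial_2m(0,0)$ is nonzero. The differential of $\omega\mapsto(m_i(D^*,\omega))_i$ at $0$ is
$$
\omega\longmapsto\kappa\,(2\omega_i-\omega_{i-1}-\omega_{i+1})_i .
$$
It maps $E$ into $E$. It is injective on $E$, since its scalar product with $\omega$ is $\kappa\sum_i(\omega_i-\omega_{i-1})^2$.

We apply the implicit function theorem to the orthogonal projection of $(m_i(D,\omega))_i$ onto $E$. It gives a continuous map $D\mapsto\omega(D)$, with $\omega(D^*)=0$, for which all the $m_i$ have a common value $\mu$. This proves (iii) and (iv). \qed

\section{Proof of Theorem \ref{t:overlap}}\label{s:proof-overlap}

Consider the density
$$
f_D:=2u_D-|\nabla u_D|^2-2\mu .
$$
We first show that $f_{D^*}(0)>0$. By symmetry, $\nabla u^*(0)=0$. Comparison with the torsion function $(1-|z|^2)/4$ of the inscribed disc gives $u^*(0)\geq1/4$. Moreover, integrating by parts,
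$$
\T(D^*)=\int_{D^*}\bigl(-z\cdot\nabla u^*-|\nabla u^*|^2\bigr)
\leq\frac14\int_{D^*}|z|^2=\frac{|D^*|}4\Bigl(\frac12+\frac{t_*^2}6\Bigr)\leq\frac{|D^*|}6 .
$$
Thus $\mu_*\leq\frac16$ and $f_{D^*}(0)\geq\frac12-\frac13>0$. Fix a closed disc $B\subset D^*$, centred at $0$, on which $f_{D^*}>0$.

As $D\to D^*$, we have $(1-\varepsilon)D^*\subset D\subset(1+\varepsilon)D^*$ with $\varepsilon\to0$. The torsion function of $rD^*$ is $r^2u^*(z/r)$, so the comparison principle shows that $u_D\to u^*$ locally uniformly in $D^*$. Since $u_D-u^*$ is harmonic, the gradients also converge locally uniformly. As $\mu\to\mu_*$, we obtain $f_D>0$ on $B$ for $D$ close to $D^*$.

Now let $N(z)$ be the number of triangles $T_i$ containing $z$. By (i), $N\geq1$ a.e.\ in $D$. Consecutive triangles are disjoint by (ii). Two nonconsecutive ones converge, by (iv), to fundamental triangles whose closures meet only at $0$, so their intersection lies in $B$ for $D$ close to $D^*$. Hence $N=1$ a.e.\ in $D\setminus B$, and
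$$
\T(D)-2\mu|D|=\int_Df_D\leq\int_DNf_D=\sum_{i=1}^n\int_{T_i}f_D
\leq\sum_{i=1}^n\bigl(\Tm(T_i)-2\mu|T_i|\bigr).
$$
The last inequality holds because $u_D$ vanishes on the base of each $T_i$. \qed

\section{Proofs of Theorems \ref{t:triangle} and \ref{t:convex}}\label{s:proof-triangle}

We work on the reference triangle $K:=\{(x,y):|y|<x<1\}$, whose base $\Gamma$ lies on $\{x=1\}$. With $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ denoting the norm and scalar product of $L^2(K)$, we have
\begin{equation}\label{f:moments}
|K|=1,\qquad\|x\|^2=\tfrac12,\qquad\|y\|^2=\bigl\|x-2|y|\bigr\|^2=\tfrac16,\qquad\langle x,x-2|y|\rangle=0 .
\end{equation}

\medskip
\underline{Step 1} (The dual bound).
Call $\sigma\in L^2(K;\R^2)$ a \emph{flux} if
$$
\int_K(2v+\sigma\cdot\nabla v)=0\qquad\forall v\in H^1_\Gamma(K).
$$
By the divergence theorem, $(x,y)$ is a flux. The two Lipschitz fields
\begin{equation}\label{f:fields}
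(y,x)\qquad\text{and}\qquad(x-2|y|,-y)
\end{equation}
are divergence-free and tangent to the sides $\{|y|=x\}$. Adding a multiple of either one to a flux therefore gives a flux.

Let $L$ be an invertible matrix, and let $T=LK$, with base $L\Gamma$. For every flux $\sigma$,
\begin{equation}\label{f:dual}
\Tm(T)\leq\frac{|T|}4\int_K|L\sigma|^2 .
\end{equation}
Indeed, given $w\in H^1_\Gamma(T)$, set $v:=w\circ L$ and $W:=(\nabla w)\circ L$. Then $\sigma\cdot\nabla v=L\sigma\cdot W$, and so
$$
\int_T\bigl(2w-|\nabla w|^2\bigr)=|T|\int_K\bigl(-L\sigma\cdot W-|W|^2\bigr)\leq\frac{|T|}4\int_K|L\sigma|^2 .
$$

\medskip
\underline{Step 2} (The flux of the regular polygon).
The lateral sides of $T^*$ lie on symmetry axes of $D^*$, so the normal derivative of $u^*$ vanishes on them. Hence
\begin{equation}\label{f:weak}
\int_{T^*}\nabla u^*\cdot\nabla w=\int_{T^*}w
\end{equation}
for smooth $w$ vanishing near the base, and by density for all $w\in H^1_\Gamma(T^*)$. Thus $u^*$ is the maximizer in the definition of $\Tm(T^*)$, and
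\begin{equation}\label{f:Tstar}
\Tm(T^*)=\int_{T^*}|\nabla u^*|^2=\frac{|T^*|}4\,(a+bt_*^2).
\end{equation}
Since $T^*=\operatorname{diag}(1,t_*)K$, identity \eqref{f:weak} also says that
$$
(p,q):=-2\Bigl(\partial_xu^*(x,t_*y),\ \frac1{t_*}(\partial_yu^*)(x,t_*y)\Bigr)
$$
is a flux. By \eqref{f:g}, $\|p\|^2=a$ and $\|q\|^2=b$. Write
\begin{equation}\label{f:split}
p=x+\xi,\qquad q=y+\eta,\qquad\rho:=\|\xi\|^2+\|\eta\|^2 .
\end{equation}
Since $u^*$ is even in $y$, the function $\xi$ is even and $\eta$ is odd in $y$. We claim that
\begin{equation}\label{f:apriori}
a\geq\tfrac12\qquad\text{and}\qquad\rho\leq\tfrac16 .
\end{equation}

As a difference of two fluxes, $(\xi,\eta)$ is orthogonal to $\nabla v$ for every $v\in H^1_\Gamma(K)$. The choice $v=1-x^2$ gives $\langle x,\xi\rangle=0$, whence $a=\frac12+\|\xi\|^2\geq\frac12$. The choice $v=u^*(x,t_*y)$, for which $\nabla v=-\frac12(p,t_*^2q)$, gives $\langle p,\xi\rangle+t_*^2\langle q,\eta\rangle=0$. Since $t_*\leq1$, we deduce
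$$
t_*^2\rho\leq\|\xi\|^2+t_*^2\|\eta\|^2=-t_*^2\langle y,\eta\rangle\leq t_*^2\sqrt{\rho/6},
$$
and \eqref{f:apriori} follows.

\medskip
Each of the two theorems now follows from one of the fields in \eqref{f:fields}.

\begin{proof}[Proof of Theorem \ref{t:triangle}]
Set $t:=\tan s$, $C:=\cosh\gamma$ and $S:=\sinh\gamma$. After an isometry, $T$ has apex $0$ and remaining vertices $re^{\gamma}(1,t)$ and $re^{-\gamma}(1,-t)$, for some $r>0$. Thus $|T|=r^2t$ and $T=LK$, where
$$
L:=r\begin{pmatrix}1&0\\0&t\end{pmatrix}R,\qquad R:=\begin{pmatrix}C&S\\S&C\end{pmatrix}.
$$
We use the flux $\sigma:=(p,q)-\frac SC\,(y,x)$. By \eqref{f:split} and $C^2-S^2=1$,
$$
R\sigma=\Bigl(\frac xC+C\xi+S\eta,\ \ \frac yC+C\eta+S\xi\Bigr).
$$
Even and odd functions of $y$ are orthogonal, so the two components have squared norms
\begin{align*}
\frac1{2C^2}+2\langle x,\xi\rangle+C^2\|\xi\|^2+S^2\|\eta\|^2&=a+S^2\Bigl(\rho-\frac1{2C^2}\Bigr),\\
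\frac1{6C^2}+2\langle y,\eta\rangle+C^2\|\eta\|^2+S^2\|\xi\|^2&=b+S^2\Bigl(\rho-\frac1{6C^2}\Bigr).
\end{align*}
Inserting these values in \eqref{f:dual} and using $\rho\leq\frac16$, we obtain
$$
\Tm(T)\leq\frac{|T|^2}{4t}\Bigl[a+bt^2-\frac{S^2}{6C^2}\bigl(2-(1+t^2)S^2\bigr)\Bigr].
$$
The hypothesis says precisely that $(1+t^2)S^2<2$. The right-hand side is therefore at most $|T|^2/g(s)$, and strictly smaller when $\gamma\neq0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:convex}]
Apply \eqref{f:dual} to $T^*=\operatorname{diag}(1,t_*)K$ with the flux
$$
(x,y)+\sin^2s_*\,(x-2|y|,-y).
$$
By \eqref{f:moments} and \eqref{f:Tstar},
\begin{equation}\label{f:upper}
a+bt_*^2\leq\frac12+\frac{\sin^4s_*+t_*^2\cos^4s_*}6=\frac12+\frac{\sin^2s_*}6 .
\end{equation}
Since $a\geq\frac12$, this gives $b\leq\frac16\cos^2s_*$, and hence
\begin{equation}\label{f:ab}
3b\,(1+t_*^2)\leq\tfrac12\leq a .
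\end{equation}
On the other hand, differentiating $g$ and writing $t=\tan s$, we find
$$
g'(s)=\frac{4(1+t^2)(a-bt^2)}{(a+bt^2)^2},\qquad
g''(s)=\frac{8t(1+t^2)}{(a+bt^2)^3}\Bigl[a\bigl(a-3b(1+t^2)\bigr)+b^2t^2\Bigr].
$$
At $s=s_*$, both terms in the square bracket are nonnegative by \eqref{f:ab}. They cannot both vanish, because $a>0$. Thus $g''(s_*)>0$.
\end{proof}

\end{document}
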